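\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\CH}{\operatorname{CH}_{\mathbb Q}}
\newcommand{\bCH}{\operatorname{bCH}_{\mathbb Q}}
\newcommand{\DRL}{\mathrm{DRL}}
\newcommand{\DRC}{\mathrm{DRC}}
\newcommand{\bDRC}{\mathrm{bDRC}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Multiplicativity of the double ramification cycle\\ via closed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes, Pixton and Schmitt lifted the double ramification cycle to the small
$b$-Chow ring of $\Mbar_{g,n}$, and proved that the lifts satisfy
$\bDRC_{\ul a}\cdot\bDRC_{\ul b}=\bDRC_{\ul a}\cdot\bDRC_{\ul a+\ul b}$.
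We give a short proof of their theorem which includes the existence of the
lifts. After resolving a single rational map to projective space, the
Abel--Jacobi section has closed graph. The double ramification cycle then
commutes with base change, and both existence and multiplicativity follow from
this. The proof uses no logarithmic or toric geometry, no compactification
theorem and no flattening theorem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\ul a=(a_1,\dots,a_n,k)$ be a \emph{ramification vector}, that is, a
vector of integers with $\sum_i a_i=k(2g-2)$. The line bundle
$\omega^{\otimes k}(-\sum_i a_ix_i)$ gives a section $\sigma_{\ul a}$ of the
universal jacobian over $\mathcal M_{g,n}$, whose intersection with the unit
section is the \emph{double ramification cycle}. On a regular modification $X$
of $\Mbar_{g,n}$ one can first extend $\sigma_{\ul a}$ as far as possible and
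then intersect. The result is a class $\DRC^X_{\ul a}$ on a locally closed
substack $\DRL^X_{\ul a}$ of $X$.

Building on \cite{Hol}, Holmes, Pixton and Schmitt \cite{HPS} showed that these
classes stabilise as $X$ is refined, and that the limits obey a product
relation which is false for their pushforwards to $\Mbar_{g,n}$. The purpose of
this note is to prove both statements from first principles.

\begin{theorem}[{\cite[Theorem 1.1]{Hol}, \cite[Lemma 5.1]{HPS}}]
\label{thm:existence}
For each $\ul a$ there is a regular modification $X_0$ of $\Mbar_{g,n}$ such
that, for every regular modification $X$ dominating $X_0$, the locus
$\DRL^X_{\ul a}$ is closed in $X$ and $\DRC^X_{\ul a}\in\CH(X)$ is the pullback
of $\DRC^{X_0}_{\ul a}$. These classes therefore define a single element
$\bDRC_{\ul a}$ of the small $b$-Chow ring $\bCH(\Mbar_{g,n})$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.2 and 5.3]{HPS}}]\label{thm:main}
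For any two ramification vectors $\ul a=(a_1,\dots,a_n,k)$ and
$\ul b=(b_1,\dots,b_n,k')$, we have
\[
\bDRC_{\ul a}\cdot\bDRC_{\ul b}=\bDRC_{\ul a}\cdot\bDRC_{\ul a+\ul b}
\qquad\text{in }\bCH(\Mbar_{g,n}).
\]
\end{theorem}

In Section~\ref{sec:graph} we find $X_0$ by resolving the coefficients of one
polynomial in one variable. This makes the graph of $\sigma_{\ul a}$ closed in
the jacobian. In Section~\ref{sec:pullback} we deduce a formula for the
pullback of $\DRC^X_{\ul a}$ to an arbitrary regular stack $Y$. When $Y$ is a
further modification, the formula gives Theorem~\ref{thm:existence}. When $Y$
lies over $\DRL^X_{\ul a}$, it gives Theorem~\ref{thm:main}, because over such
a $Y$ the graphs of $\sigma_{\ul b}$ and $\sigma_{\ul a+\ul b}$ are equal; see
Section~\ref{sec:mult}.

The idea of intersecting the unit section with the closure of
$\sigma_{\ul a}$ comes from Holmes \cite{Hol} and Holmes--Kass--Pagani
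\cite{HKP}. Section~\ref{sec:earlier} gives further credits and compares our
argument with the earlier proofs.

\subsection*{Notation and setup}

As in \cite{HPS}, the ground field has characteristic zero. All stacks are
separated Deligne--Mumford stacks of finite type over it, so `regular' and
`smooth' mean the same. We put $\Mbar=\Mbar_{g,n}$, and write $J\to\Mbar$ for
the universal jacobian parametrising line bundles of multidegree zero. It is a
smooth separated group scheme of relative dimension $g$. For a stack $Y$ over
$\Mbar$ we put $J_Y=J\times_{\Mbar}Y$, and we write $e$ for the unit section of
any $J_Y$. Over $\mathcal M_{g,n}$ we have
$\sigma_{\ul a+\ul b}=\sigma_{\ul a}+\sigma_{\ul b}$.

We use the following standard results.
\begin{itemize}
\item \emph{Resolution of singularities.} Every integral stack receives a
representable proper birational morphism from a regular one. (The resolution of
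\cite[Theorem 3.36]{Kol} commutes with \'etale maps, and so applies to stacks.)
\item \emph{Zariski's main theorem} \cite[4.4.9]{EGA}. A representable,
separated, birational morphism of integral stacks with finite fibres and normal
target is an open immersion. (The case of stacks follows from that of schemes
by passing to an \'etale cover of the target.)
\item \emph{Intersection theory on regular stacks} \cite{Ful,Vis}. Rational
Chow groups are spanned by the classes of integral closed substacks. Pullback
is functorial and satisfies the projection formula. The refined intersection of
two regular closed substacks is symmetric in the two factors. If a regular
closed substack $Z$ of codimension $g$ has schematic preimage $F^{-1}Z$ which
is empty or regular of codimension $g$, then $F^*[Z]=[F^{-1}Z]$.
\end{itemize}

\section{The double ramification cycle on a modification}\label{sec:defs}

We follow the definitions of \cite[\S\S2, 4, 5]{HPS}. A \emph{regular
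modification} is a representable proper birational morphism $X\to\Mbar$ with
$X$ regular. It \emph{dominates} another if it factors through it. Any finite
number of regular modifications are dominated by a common one, obtained by
resolving the main component of their fibre product. The \emph{small $b$-Chow
ring} $\bCH(\Mbar)$ is the colimit of the rings $\CH(X)$ under pullback.

Let $\mathring X_{\ul a}\subseteq X$ be the domain of definition of
$\sigma_{\ul a}$, viewed as a rational section of $J_X$. Set
\[
\DRL^X_{\ul a}=\sigma_{\ul a}^{-1}(e(X))\subseteq\mathring X_{\ul a},
\qquad
\DRC^X_{\ul a}=\sigma_{\ul a}^![e(X)]\in\CH(\DRL^X_{\ul a}).
\]
If $\DRL^X_{\ul a}$ is closed in $X$ (equivalently, proper over $\Mbar$), we
use the same symbol $\DRC^X_{\ul a}$ for the pushforward to $\CH(X)$. By
definition, $\bDRC_{\ul a}$ is the eventual value of these classes in
$\bCH(\Mbar)$. We do not assume that this value exists.

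Finally, let $\Gamma^X_{\ul a}\subseteq J_X$ be the closure of
$\sigma_{\ul a}(\mathring X_{\ul a})$, with its reduced structure. It is
integral, and its projection to $X$ is representable, separated and birational.

\section{Closed graph lemma}\label{sec:graph}

In this section and the next we fix $\ul a$ and drop it from the notation.

\begin{lemma}[Closed graph lemma]\label{lem:graph}
There is a regular modification $X_0$ such that $\Gamma^X=\sigma(\mathring X)$
for every regular modification $X$ dominating $X_0$.
\end{lemma}

\begin{proof}
Write $\Gamma=\Gamma^{\Mbar}$, and choose an \'etale surjection $T\to\Gamma$
from a closed subscheme $T$ of an affine space with coordinates
$t_1,\dots,t_m$. Let $K$ be the function field of the coarse space of $\Mbar$.
Since $\Gamma\to\Mbar$ is birational, the function field of each irreducible
component of $T$ is finite over $K$. Hence there is a non-zero polynomial
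\[
c_0+c_1t+\dots+c_dt^d\in K[t]
\]
which has every $t_i$ as a root in each of these fields. Let $X_0$ be a
resolution of the closure in $\Mbar\times\mathbb P^d$ of the graph of the
rational map $c=(c_0:\dots:c_d)$.

Suppose that $X$ dominates $X_0$, so that $c\colon X\to\mathbb P^d$ is a
morphism. The closed substack $T'=T\times_\Gamma\Gamma^X$ of
$T\times_{\Mbar}X$ is an \'etale cover of $\Gamma^X$, so its generic points lie
over generic points of $T$. Thus each map
$(c,t_i)\colon T'\to\mathbb P^d\times\mathbb A^1$ sends the generic points, and
hence all points, into the hypersurface $\sum_jc_jt^j=0$.

On the fibre $T'_x$ over a geometric point $x$ of $X$, every $t_i$ is therefore
a root of the \emph{non-zero} polynomial with coefficients $c(x)$. So the
points of $T'_x$ give only finitely many points of $T$. Each of these has
finitely many lifts to $T\times_{\Mbar}x$, because $\Mbar$ has finite
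automorphism groups. Hence $T'\to X$ has finite fibres, and so does
$\Gamma^X\to X$.

By Zariski's main theorem, $\Gamma^X\to X$ is an open immersion. Its inverse is
an extension of $\sigma$, so $\Gamma^X\subseteq\sigma(\mathring X)$. The
opposite inclusion holds by definition.
\end{proof}

\section{Pulling back the double ramification cycle}\label{sec:pullback}

Let $X_0$ be as in Lemma~\ref{lem:graph}.

\begin{lemma}\label{lem:pullback}
Let $X$ be a regular modification dominating $X_0$. Then $\DRL^X$ is closed in
$X$, and for every representable morphism $f\colon Y\to X$ from a regular stack
we have
\begin{equation}\label{eq:pullback}
f^*\DRC^X=e^*[\Gamma^X\times_XY]\qquad\text{in }\CH(Y).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph}, the map $\sigma\colon\mathring X\to J_X$ is a closed
immersion with image $\Gamma^X$. Hence $\DRL^X=e^{-1}(\Gamma^X)$ is closed in
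$X$. Moreover $\sigma^![e(X)]=e^![\Gamma^X]$ by symmetry of the refined
intersection, so $\DRC^X=e^*[\Gamma^X]$ in $\CH(X)$.

Let $F\colon J_Y\to J_X$ be the map induced by $f$. The preimage
$F^{-1}\Gamma^X=\Gamma^X\times_XY$ is isomorphic to the open substack
$f^{-1}\mathring X$ of $Y$, so it is empty or regular of codimension $g$ in
$J_Y$. Since $e\circ f=F\circ e$, we get
$f^*e^*[\Gamma^X]=e^*F^*[\Gamma^X]=e^*[\Gamma^X\times_XY]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $f\colon X\to X_0$ be a map of regular modifications. We have just seen
that $\DRL^X$ is closed. The closed substack $\Gamma^{X_0}\times_{X_0}X$ of
$J_X$ is isomorphic to a dense open of $X$, and so is integral. It agrees
generically with the image of $\sigma$, so it equals $\Gamma^X$. Applying
\eqref{eq:pullback} to $f$ and to the identity of $X$ gives
$f^*\DRC^{X_0}=e^*[\Gamma^X]=\DRC^X$.
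\end{proof}

\begin{remark}
By the projection formula, the pushforward of $\DRC^X$ to $\Mbar$ is the same
for all $X$ dominating $X_0$. This common value is by definition the class
$\overline{\DRC}$ of \cite{Hol}, so $\bDRC$ pushes forward to
$\overline{\DRC}$, as in \cite[Theorem 1.1]{HPS}. For $k=0$, the agreement of
$\overline{\DRC}$ with the class defined by rubber stable maps is the separate
result \cite[Theorem 1.3]{Hol}, which we neither use nor reprove.
\end{remark}

\section{Multiplicativity in the $b$-Chow ring}\label{sec:mult}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a regular modification $X$ dominating the three modifications that
Lemma~\ref{lem:graph} provides for $\ul a$, $\ul b$ and $\ul a+\ul b$. By
Theorem~\ref{thm:existence} we may compute in $\CH(X)$. The class
$\DRC^X_{\ul a}$ is a linear combination of classes of integral closed
substacks $V\subseteq\DRL^X_{\ul a}$. So it is enough to show, for every such
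$V$, that
\begin{equation}\label{eq:V}
[V]\cdot\DRC^X_{\ul b}=[V]\cdot\DRC^X_{\ul a+\ul b}.
\end{equation}

Let $Y\to V$ be a resolution and $f\colon Y\to X$ the composite. Over the open
$\mathring X_{\ul a}$, translation by $\sigma_{\ul a}$ is an automorphism of
the jacobian. It takes $\sigma_{\ul b}$ to $\sigma_{\ul a+\ul b}$ generically,
so over this open it takes the closure $\Gamma^X_{\ul b}$ to the closure
$\Gamma^X_{\ul a+\ul b}$. Its base change to $Y$ is the identity, because $f$
factors through $\DRL^X_{\ul a}$. Therefore
\[
\Gamma^X_{\ul b}\times_XY=\Gamma^X_{\ul a+\ul b}\times_XY
\]
as closed substacks of $J_Y$. By \eqref{eq:pullback} we have
$f^*\DRC^X_{\ul b}=f^*\DRC^X_{\ul a+\ul b}$. Applying $f_*$ and the projection
formula gives \eqref{eq:V}.
\end{proof}

\begin{remark}
Equation \eqref{eq:V} says more than the theorem: the difference
$\DRC^X_{\ul b}-\DRC^X_{\ul a+\ul b}$ annihilates every cycle supported on
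$\DRL^X_{\ul a}$. Note also that no property of curves has been used. The same
proofs apply to rational sections of any smooth separated group scheme of
finite type over a connected regular stack.
\end{remark}

\section{Relation to earlier proofs}\label{sec:earlier}

The proof in \cite{HPS} has two stages. The first is the existence of $\bDRC$,
which rests on \cite{Hol}. There one constructs a universal stack
$\mathcal M^\lozenge$ over which the section extends, proves that its double
ramification locus is proper, compactifies it, and studies the modifications
dominating the compactification. Holmes notes that in characteristic zero the
toric construction of $\mathcal M^\lozenge$ can be replaced by normalising the
closure of the section; this shortens the first two of these steps. He and
\cite{HKP} also obtain the formula $\overline{\DRC}=e^*[\Gamma^{\Mbar}]$. In
our argument neither $\mathcal M^\lozenge$ nor any compactification of it, or
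of the jacobian, appears: the modification $X_0$ is read off from a polynomial.

The second stage of \cite{HPS} proves an identity of cycle classes with
supports by a computation on $J\times_{\Mbar}J$ \cite[Lemma 3.1]{HPS}. It then
compares the domains of definition of the three sections, to check that both
products are supported where that identity applies. We start from the same
observation, that $\sigma_{\ul b}=\sigma_{\ul a+\ul b}$ wherever
$\sigma_{\ul a}=e$. Once the graphs are closed, however, the observation is an
equality of closed substacks, and formula \eqref{eq:pullback}, which is already
needed for existence, turns it into the theorem. The computation on the product
and the comparison of domains both drop out.

The statement of Lemma~\ref{lem:graph} is an instance of flattening by blowups,
due to Raynaud and Gruson \cite[Part I, \S5]{RG} and extended to stacks by Rydh
\cite{Ryd}. Our direct proof is a global form of the classical
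`$u$, $u^{-1}$ lemma' for integrally closed local domains
\cite[Theorem 67]{Kap}. The principle that strict transforms become compatible
with pullback on sufficiently fine blowups is also central to the work of
Molcho and Ranganathan \cite{MR}.

The later proofs of multiplicativity known to us use logarithmic geometry. Herr
\cite{Her} and Ranganathan \cite{Ran} approach it through product formulas in
logarithmic Gromov--Witten theory. Holmes and Schwarz \cite[Theorem 5.3]{HS}
formulate it as $\mathrm{GL}_r(\mathbb Z)$-invariance in the logarithmic Chow
ring, and \cite{ACH} lifts this to $K$-theory. The toric and logarithmic
methods give information beyond Theorem~\ref{thm:main} that ours does not. In
particular they show that $X_0$ can be taken to be a logarithmic blowup, which
is what allows the variant over $\mathbb Z$ outlined in \cite[\S9]{HPS}.

\end{document}
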